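\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wB}[2]{{\vphantom{\begin{bmatrix}#1\\#2\end{bmatrix}}}_{w}\!\!
  \begin{bmatrix}#1\\#2\end{bmatrix}}
\newcommand{\wb}[2]{{}_{w}\!
  \left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}

\title[The weight-dependent binomial theorem for integer exponents]
{A short proof of the weight-dependent binomial theorem
for integer exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2022, K\"ustner, Schlosser and Yoo proved a noncommutative
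weight-dependent binomial theorem for all integer exponents, which
contains earlier theorems of Loeb and of Formichella and Straub.
We give a short, self-contained proof. The coefficients of each of the
two expansions of $(x+y)^n$ obey the weighted Pascal rule, so the rule
has to be checked only in the column where the expansions are joined.
No induction on the exponent, explicit evaluation or reflection formula
is needed. The interpretation by hybrid lattice paths then follows by
multiplying out geometric series.
\end{abstract}

\maketitle

\section{Introduction}

Loeb \cite{L} showed that the binomial theorem has a version in which
both entries of $\binom nk$ range over the integers. For $n<0$ the power
$(x+y)^n$ has two different expansions, one in ascending powers of $x$
and one in ascending powers of $y$. Let $[x^ky^{n-k}]$ take the
coefficient from the first if $k\ge0$, and from the second if $k<0$.
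Loeb's result is that $[x^ky^{n-k}](x+y)^n=\binom nk$ for all
$n,k\in\Z$. Formichella and Straub \cite[Theorem~5.4]{FS} found the
analogue for variables with $yx=qxy$.

For $n\ge0$, Schlosser \cite{S} replaced the parameter $q$ by a family
of weights $w(s,t)$ whose indices are shifted by $x$ and $y$.
K\"ustner, Schlosser and Yoo united the two generalizations. They
defined coefficients $\wb nk$ for $n,k\in\Z$ by a weighted Pascal rule
and proved \cite[Theorem~2.15]{KSY} that
\[
  [x^ky^{n-k}](x+y)^n=\wB nk .
\]
Their proof treats the expansions one after the other. For the first,
it uses Schlosser's theorem, the vanishing of $\wb nk$ in certain
regions, a closed form for $\wb{-1}k$ that is matched with a reordered
geometric series, and a downward induction on $n$. The second is derived
from the first by means of an isomorphism exchanging $x$ and $y$, a rule
for reordering $y^kx^\ell$ (proved with three further isomorphisms), and
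a reflection formula \cite[Lemmas~2.2 and~2.4, Theorem~2.12]{KSY}.

In this paper, we argue in the opposite direction and verify that the
array $[x^ky^{n-k}](x+y)^n$ satisfies the definition of $\wb nk$. This
handles both expansions and all exponents together. Of the auxiliary
results just listed, only the case $\ell=1$ of the reordering rule
remains, and we prove it by a single conjugation. Section~\ref{sec:main}
contains the definitions and the proof. In Section~\ref{sec:paths} we
deduce the lattice path theorem of \cite{KSY}.

The ingredients are known. For $n\ge0$ it is classical to name the
coefficients first and then read off their recursion from
$(x+y)^{n+1}=(x+y)^n(x+y)$. Koornwinder \cite[Section~2]{K} does this
for $q$-commuting variables and credits P\'olya and Alexanderson, and
Askey. The same multiplication gives the induction steps in \cite{S} and
\cite{KSY}. For commuting variables, the use of two expansions to extend
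Pascal's triangle is also found in \cite{HP}. What we add is the
observation that the classical argument works in both expansions for
arbitrary weights, and that joining them requires only the vanishing of
one coefficient in each row $n\ne-1$.

\section{The weight-dependent binomial theorem}\label{sec:main}

The first two subsections set up the objects of \cite{KSY} and explain
why the statement makes sense. The proof is in
Subsection~\ref{sec:proof}.

\subsection{The algebra and the two expansions}\label{sec:alg}

Let $R$ be the commutative ring of Laurent polynomials over $\C$ in the
variables $w(s,t)$, $s,t\in\Z$.

\begin{definition}[\cite{KSY}]
The algebra $\C_w[x,x^{-1},y,y^{-1}]$ is the $\C$-algebra obtained by
adjoining to $R$ two invertible elements $x$ and $y$ subject to
\begin{subequations}\label{eq:rel}
\begin{align}
  yx&=w(1,1)\,xy,\label{eq:rel1}\\
  x\,w(s,t)&=w(s+1,t)\,x,\label{eq:rel2}\\
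  y\,w(s,t)&=w(s,t+1)\,y\label{eq:rel3}
\end{align}
\end{subequations}
for all $s,t\in\Z$.
\end{definition}

Nothing is lost by letting the weights commute: $xy$ and $yx$ shift them
in the same way, so \eqref{eq:rel} forces $w(1,1)$, and hence each of
its conjugates $w(s,t)$, to commute with all weights. The algebra is the
skew Laurent polynomial ring $R[x^{\pm1};\sigma][y^{\pm1};\tau]$, where
$\sigma$ and $\tau$ shift $s$ and $t$, respectively, and
$\tau(x)=w(1,1)x$. Thus the monomials $x^ky^\ell$ form a basis of it as
a left $R$-module, and exponents add under multiplication. Coefficients
are always written on the left.

Let $\C_w[[x,y,y^{-1}]]$ be the ring of series
$\sum r_{k,\ell}\,x^ky^\ell$ with $r_{k,\ell}\in R$ in which $k\ge0$ and
only finitely many $\ell$ occur for each $k$. Define
$\C_w[[x,x^{-1},y]]$ in the same way, with the roles of $k$ and $\ell$
exchanged. Since $x+y=(1+xy^{-1})y=(1+yx^{-1})x$, we have
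\begin{subequations}\label{eq:geo}
\begin{align}
  (x+y)^{-1}&=\sum_{j\ge0}y^{-1}(-xy^{-1})^j
     &&\text{in }\C_w[[x,y,y^{-1}]],\label{eq:geo1}\\
  (x+y)^{-1}&=\sum_{j\ge0}x^{-1}(-yx^{-1})^j
     &&\text{in }\C_w[[x,x^{-1},y]].\label{eq:geo2}
\end{align}
\end{subequations}
Both series are homogeneous of degree $-1$. So for every $n\in\Z$ there
are unique $a_{n,k},b_{n,k}\in R$ with
\begin{subequations}\label{eq:exp}
\begin{align}
  (x+y)^n&=\sum_{k\ge0}a_{n,k}\,x^ky^{n-k}
     &&\text{in }\C_w[[x,y,y^{-1}]],\label{eq:exp1}\\
  (x+y)^n&=\sum_{k\le n}b_{n,k}\,x^ky^{n-k}
     &&\text{in }\C_w[[x,x^{-1},y]].\label{eq:exp2}
\end{align}
\end{subequations}
Outside the ranges of summation these coefficients are $0$. As in
\cite{FS,KSY}, put
\begin{equation}\label{eq:extract}
  [x^ky^{n-k}](x+y)^n=
  \begin{cases}a_{n,k}&\text{if }k\ge0,\\ b_{n,k}&\text{if }k<0.\end{cases}
\end{equation}

\subsection{Weight-dependent binomial coefficients}

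For $s,t\in\Z$ let $W(s,t)=\prod_{j=1}^tw(s,j)$. Whatever the sign of
$t$, this means that
\begin{equation}\label{eq:W}
  W(s,0)=1\qquad\text{and}\qquad W(s,t)=w(s,t)\,W(s,t-1).
\end{equation}

\begin{definition}[\cite{KSY}]\label{def:binom}
The \emph{$w$-binomial coefficients} $\wb nk$, $n,k\in\Z$, are the
entries $c_{n,k}\in R$ of the array that satisfies
\begin{subequations}\label{eq:def}
\begin{align}
  c_{n,0}&=c_{n,n}=1&&\text{for all }n,\label{eq:init}\\
  c_{n+1,k}&=c_{n,k}+c_{n,k-1}\,W(k,n+1-k)
     &&\text{for all }(n,k)\ne(-1,0).\label{eq:pascal}
\end{align}
\end{subequations}
\end{definition}

As the definition presupposes, at most one array satisfies
\eqref{eq:def}. Indeed, the column $k=0$ is given. For $k\ge1$, column
$k-1$ determines the successive differences in column $k$, and
$c_{k,k}=1$ then fixes that column. For $k\le0$, we can solve
\eqref{eq:pascal} for $c_{n,k-1}$, so column $k$ determines column $k-1$
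except for the entry $c_{-1,-1}$, which is given. The existence of the
array will come out of the proof below.

\subsection{Proof of the binomial theorem}\label{sec:proof}

We need one commutation rule. For $s\ge1$ and $t\ge0$ it appears in the
proof of \cite[Theorem~1]{S}.

\begin{lemma}\label{lem:step}
For all $s,t\in\Z$ we have $x^{s-1}y^t\cdot x=W(s,t)\,x^sy^t$.
\end{lemma}

\begin{proof}
Conjugating $yxy^{-1}=w(1,1)x$ by $y^{t-1}$ gives
$y^txy^{-t}=w(1,t)\,y^{t-1}xy^{1-t}$. By \eqref{eq:W}, the element
$W(1,t)^{-1}y^txy^{-t}$ is therefore independent of $t$, and so equals
$x$. Now multiply $y^tx=W(1,t)\,xy^t$ on the left by $x^{s-1}$ and use
\eqref{eq:rel2}.
\end{proof}

\begin{theorem}[{\cite[Theorem~2.15]{KSY}}]\label{thm:main}
For all $n,k\in\Z$,
\begin{equation}\label{eq:main}
  [x^ky^{n-k}](x+y)^n=\wB nk .
\end{equation}
Consequently, for all $n\in\Z$,
\begin{subequations}\label{eq:both}
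\begin{align}
  (x+y)^n&=\sum_{k\ge0}\wB nk x^ky^{n-k}
     &&\text{in }\C_w[[x,y,y^{-1}]],\\
  (x+y)^n&=\sum_{k\le n}\wB nk x^ky^{n-k}
     &&\text{in }\C_w[[x,x^{-1},y]].
\end{align}
\end{subequations}
\end{theorem}

\begin{proof}
We check that $c_{n,k}:=[x^ky^{n-k}](x+y)^n$ satisfies \eqref{eq:def}.
For $n\ge0$ the two expansions \eqref{eq:exp} are the same polynomial.
Hence
\begin{equation}\label{eq:overlap}
  c_{n,k}=a_{n,k}\ \text{ if }k\ge0,\qquad\quad
  c_{n,k}=b_{n,k}\ \text{ if }k<0\text{ or }n\ge0.
\end{equation}
Setting $x=0$ in \eqref{eq:exp1} and $y=0$ in \eqref{eq:exp2} (these
substitutions are ring homomorphisms) gives $a_{n,0}=b_{n,n}=1$. This is
\eqref{eq:init}.

Next, compare the coefficients of $x^ky^{n+1-k}$ in
\[
  (x+y)^{n+1}=(x+y)^n\,y+(x+y)^n\,x .
\]
By Lemma~\ref{lem:step}, each of the arrays $a$ and $b$ satisfies the
recursion in \eqref{eq:pascal} for all $n$ and $k$. So $c$ satisfies it
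for $k>0$, where all three entries belong to $a$, and for $k<0$, where
all three belong to $b$. For $k=0$ the recursion reads
$1=1+b_{n,-1}W(0,n+1)$, so we need $b_{n,-1}=0$ for $n\ne-1$. This holds
for $n\ge0$ because $(x+y)^n$ is a polynomial, and for $n<-1$ because
\eqref{eq:exp2} has no terms with $k>n$.

This proves \eqref{eq:main}, and \eqref{eq:both} follows from
\eqref{eq:overlap}.
\end{proof}

\begin{remark}
The proof explains the exception in \eqref{eq:pascal}: the two
expansions are joined between the columns $k=-1$ and $k=0$, and
$(x+y)^{-1}$ is the only power in which $x$ occurs with exponent $-1$.
It also shows that $\wb nk=0$ for $0\le n<k$, for $k<0\le n$ and for
$n<k<0$, since the relevant expansion has no such term.
\end{remark}

\begin{example}
The argument applies unchanged if $R$ is any commutative $\C$-algebra
with commuting automorphisms $\sigma$ and $\tau$, with $xr=\sigma(r)x$
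and $yr=\tau(r)y$ for $r\in R$, and with
$w(s,t)=\sigma^{s-1}\tau^{t-1}(u)$ for a unit $u\in R$. Trivial
automorphisms give the theorem of Loeb for $u=1$, and that of
Formichella and Straub for $u=q$. The elliptic algebra of
\cite[Section~4]{KSY} is also of this form, with
$(\sigma f)(a,b)=f(aq,bq^2)$ and $(\tau f)(a,b)=f(aq^2,bq)$ acting on a
field of elliptic functions.
\end{example}

\section{Hybrid lattice paths}\label{sec:paths}

In the terminology of \cite{KSY}, a \emph{hybrid lattice path} from
$(0,0)$ to $(k,\ell)$ is a path of one of three types:
\begin{enumerate}
\item for $k,\ell\ge0$, any sequence of east and north steps;
\item for $\ell<0\le k$, a south step, followed by any sequence of
  single south steps and east-south pairs;
\item for $k<0\le\ell$, a west step, followed by any sequence of
  single west steps and north-west pairs.
\end{enumerate}
No path ends at a point with $k,\ell<0$. The weight $w(P)$ of a path $P$
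has a factor $W(s,t)$ for each step $(s-1,t)\to(s,t)$, a factor
$W(s,t)^{-1}$ for each step $(s,t)\to(s-1,t)$, and a factor $-1$ for
each pair.

The next result is proved in \cite{KSY} by induction in each region.
The encoding of paths by words, which serves in \cite{KSY,S} to
interpret the binomial theorem, gives a direct proof when it is combined
with \eqref{eq:geo}.

\begin{corollary}[{\cite[Theorem~2.8]{KSY}}]
For all $n,k\in\Z$, the weights of the hybrid lattice paths from $(0,0)$
to $(k,n-k)$ add up to $\wb nk$.
\end{corollary}

\begin{proof}
Encode a path as a word, writing $x$, $x^{-1}$, $y$, $y^{-1}$ for east,
west, north, south, and attach a minus sign to each pair. Appending
$y^{\pm1}$ to a monomial $x^sy^t$ produces no weight, while
Lemma~\ref{lem:step} gives
\[
  x^{s-1}y^t\cdot x=W(s,t)\,x^sy^t,\qquad
  x^sy^t\cdot x^{-1}=W(s,t)^{-1}x^{s-1}y^t .
\]
Reading from left to right, we see that the signed word of a path $P$
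ending at $(k,\ell)$ equals $w(P)\,x^ky^\ell$.

Consider the paths that end on the line $k+\ell=n$. If $n\ge0$, they are
of type (1), and their words are the $2^n$ terms of $(x+y)^n$. If $n<0$,
they are of type (2) for $k\ge0$ and of type (3) for $k<0$. A single
south or west step lowers $k+\ell$ by one, and a pair preserves it.
Cutting before each single step therefore identifies the paths of type
(2) with the sequences of $-n$ blocks $y^{-1}(-xy^{-1})^j$, and those of
type (3) with the sequences of $-n$ blocks $x^{-1}(-yx^{-1})^j$, where
each block has its own $j\ge0$. The sums of their signed words are thus
the $(-n)$th powers of \eqref{eq:geo1} and \eqref{eq:geo2},
respectively. In every case the paths ending at $(k,n-k)$ have total
weight \eqref{eq:extract}, which is $\wb nk$ by Theorem~\ref{thm:main}.
\end{proof}

\end{document}
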